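# On deterministic warm-up times for interweaving relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interweaving relation transfers entropy decay and hypercontractivity from a reference Markov semigroup to another one, observed after an independent random warm-up time. We show that this time can be replaced by a deterministic one, with no other change in the estimates, when the reference is reversible and a non-degeneracy condition holds. The latter is automatic for infinitely divisible warm-up times. The main tool is a Tauberian inequality: the entropy at six times the median of a random time is at most a universal constant times the entropy at that random time. We also extend the transfer of cut-off to random warm-up times. Applications include fixed-time, dimension-free estimates for non-local Laguerre and Jacobi semigroups. Neither assumption can be dropped.

## 1. Introduction and main results

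Interweaving was introduced by Miclo and Patie [MP] to carry ergodic information from a well-understood Markov semigroup to one for which functional inequalities are out of reach. Their main theorems transfer entropy decay and hypercontractivity. The conclusions concern the position $X_{t+\tau}$ of the process, where $\tau$ is an independent random time. The estimates of Cheridito, Patie, Srapionyan and Vaidyanathan [CPSV] for non-local Jacobi processes, and those of Miclo, Patie and Sarkar [MPS] for skip-free Laguerre chains, have the same form. For the existence and size of warm-up times on finite spaces, see Miclo [M].

Such estimates do not in general control the law of $X_t$, as pointed out in [MP, Section 4.2.1], and cut-off is transferred in [MP] only for deterministic $\tau$. Two kinds of fixed-time results are available. Patie and Vaidyanathan [PV] obtained variance decay by a spectral method. For finite reversible chains, Peres and Sousi [PS] and Hermon and Peres [HP] passed from random times to essentially deterministic ones in total variation, with additive errors in [HP]. The goal of this paper is to remove the randomness from all three transfer theorems of [MP].

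Let us describe the setting. We consider measurable Markov semigroups $P$ and $\tilde P$ on Polish spaces $V$ and $\tilde V$. We assume that $P_0=\mathrm{Id}$ and that $t\mapsto P_tf(x)$ is right-continuous for bounded continuous $f$, and likewise for $\tilde P$. For a random variable $\tau$ with values in $\mathbb R_+$, put
$$P_{t+\tau}:=\int P_{t+s}\,\mathbb P(\tau\in ds),\qquad F(z):=\mathbb E[e^{-z\tau}].$$
Following [MP], $P$ has an **interweaving relation** with $\tilde P$, with **warm-up time** $\tau$, if there are Markov kernels $\Lambda$ from $V$ to $\tilde V$ and $\tilde\Lambda$ from $\tilde V$ to $V$ such that
$$\forall\, t\ge0,\qquad P_t\Lambda=\Lambda\tilde P_t,\qquad \tilde P_t\tilde\Lambda=\tilde\Lambda P_t,\qquad \Lambda\tilde\Lambda=P_\tau .\tag{1}$$
The relation is **symmetric** if also $\tilde\Lambda\Lambda=\tilde P_\tau$.

Throughout, (1) holds, $\nu$ is an invariant probability for $P$, and $\tilde\nu:=\nu\Lambda$. Then $\tilde\nu$ is invariant for $\tilde P$ and $\tilde\nu\tilde\Lambda=\nu$, so $\Lambda$ and $\tilde\Lambda$ are contractions between the corresponding $L^q$ spaces. We denote by $b>0$ any number such that
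$$\mathbb P(\tau\le b)\ge 1/2 .$$

**Assumption (H).** The measure $\tilde\nu$ is reversible for $\tilde P$, and at least one of the following holds:

- **(H1)** $F$ has no zero in $\{\operatorname{Re}z\ge0\}$;
- **(H2)** $\Lambda$ has dense range in $L^2(\nu)$, or $\tilde\Lambda$ is one-to-one on $L^2(\nu)$.

#### Some comments on Assumption (H)

(a) Condition (H1) holds when $\tau$ is infinitely divisible, since $F$ is then an exponential. All the ergodic examples of [MP] satisfy (H). The semigroup $P$ need not be reversible.

(b) A reversible $P$ satisfies (H) for every $\tau$, with $\tilde P=P$, $\Lambda=P_\tau$ and $\tilde\Lambda=\mathrm{Id}$. So inequalities (3) and (6) below hold for all reversible semigroups and all random times.

(c) Both parts of (H) are needed. The rotation of the circle considered in [MP], with $\tau$ uniform over a period, is interweaved with the one-point semigroup and does not converge. Proposition 7 shows that (H1) and (H2) together do not suffice without reversibility.

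### 1.1 A basic property

Under (H), write $\tilde P_t=e^{-tA}$ with $A\geq 0$ self-adjoint, and let $a$ be the essential infimum of $\tau$. Since $F(u)\ge\mathbb P(\tau\le s)e^{-su}$ for all $s,u\geq 0$, the function
$$G_t(u):=e^{-tu}/F(u)$$
belongs to $C_0(\mathbb R_+)$ when $t>a$.

**Proposition 1.** *Under (H), we have $P_t=\Lambda\,G_t(A)\,\tilde\Lambda$ on $L^2(\nu)$ for every $t>a$.*

The idea of dividing by the multiplier $F$ comes from [PV], where dense range assumptions are made. The operator $G_t(A)$ need not be Markovian, so the data processing argument of [MP] does not apply to this factorization.

### 1.2 Transfer results at deterministic times

#### 1.2.1 Entropy convergence to equilibrium

Let $\mathrm{Ent}(m|\nu)$ be the relative entropy. The hypothesis of the entropy theorem of [MP] is
$$\forall\,\tilde m\in\mathcal P(\tilde V),\ \forall\, t\ge0,\qquad \mathrm{Ent}(\tilde m\tilde P_t|\tilde\nu)\le\varepsilon\big(t,\mathrm{Ent}(\tilde m|\tilde\nu)\big),\tag{2}$$
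where $\varepsilon(t,E)$ is non-decreasing in $E$ and tends to $0$ as $t\to\infty$ for each finite $E$. Its conclusion is $\mathrm{Ent}(mP_{t+\tau}|\nu)\le\varepsilon(t,\mathrm{Ent}(m|\nu))$. Our main result is the following.

**Theorem 2.** *Assume (H).*

*(i) For every $m\in\mathcal P(V)$,*
$$\mathrm{Ent}(mP_{6b}|\nu)\le 2^{17}\,\mathrm{Ent}(mP_\tau|\nu).\tag{3}$$

*(ii) If (2) holds, there is a deterministic $t_0<\infty$, depending only on $\tilde P$, $\tilde\nu$ and $b$, such that*
$$\forall\, m\in\mathcal P(V),\ \forall\, t\ge0,\qquad \mathrm{Ent}(mP_{t+t_0}|\nu)\le\varepsilon\big(t,\mathrm{Ent}(m|\nu)\big).$$
*When $\varepsilon(t,E)=e^{-\alpha t}E$, one can take $t_0=6b+12/\alpha$.*

No moment of $\tau$ is required, and $\tilde P$ need not be hypercontractive. We have not optimized the constants. Theorem 10 extends (3) to a class of $\varphi$-entropies.

To our knowledge, (3) is new even for reversible $P$. It shows, for instance, that if some time average $P_\tau$ of a reversible semigroup contracts entropy by a factor $c<1$, then entropy decays exponentially along $P$. It suffices to apply (3) to a sum of $n$ independent copies of $\tau$, with $2^{17}c^n<1$.

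#### 1.2.2 Hypercontractivity

Here the deterministic delay is explicit and at most the mean of $\tau$.

**Theorem 3.** *Assume (H), and that the spectrum of $A$ lies in $\{0\}\cup[\lambda,\infty)$ with $\lambda>0$. Put*
$$t_*:=-\lambda^{-1}\ln F(\lambda)\ \le\ \mathbb E[\tau].$$
*Then for all $t>0$ and $q\ge2$,*
$$\|P_{t+t_*}\|_{L^2(\nu)\to L^q(\nu)}\le\|\tilde P_t\|_{L^2(\tilde\nu)\to L^q(\tilde\nu)}.$$
*In particular, suppose that $\|\tilde P_t\|_{2\to1+e^{\alpha t}}\le1$ for all $t\geq 0$. Then for all $t\ge0$ and $m\in\mathcal P(V)$,*
$$\|P_{t+t_*}\|_{2\to1+e^{\alpha t}}\le1,\tag{4}$$
$$\mathrm{Ent}(mP_t|\nu)\le 2e^{-\alpha(t-t_*)}\,\mathrm{Ent}(m|\nu).\tag{5}$$
*Both bounds hold, with the same constants, for every tensor power of $P$.*

Hypercontractivity with constant $\alpha>0$ classically implies a spectral gap of at least $\alpha/2$ (see [BGL]), so the spectral assumption is then automatic.

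#### 1.2.3 Cut-off phenomenon

For a sequence $(P^{(n)},\nu^{(n)})$, let $d_n(t):=\sup_m\|mP_t^{(n)}-\nu^{(n)}\|_{\rm tv}$. As in [MP], there is:

- a **cut-off** at $(t_n)$ if $d_n(rt_n)$ tends to $1$ for $0<r<1$ and to $0$ for $r>1$;
- a **window cut-off** at $(t_n,w_n)$, with $w_n=o(t_n)$, if $\liminf_n d_n(t_n-cw_n)\to1$ and $\limsup_n d_n(t_n+cw_n)\to0$ as $c\to\infty$;
- a **profile** $\eta$ if moreover $d_n(t_n+cw_n)\to\eta(c)$ for all $c\in\mathbb R$.

**Theorem 4.** *Under (H), for every $m\in\mathcal P(V)$ and $s>2b$,*
$$\|mP_s-\nu\|_{\rm tv}\le\|mP_\tau-\nu\|_{\rm tv}+\mathbb P(\tau>b)+\frac b{s-2b}.\tag{6}$$
*Consider a sequence of symmetric interweaving relations between $P^{(n)}$ and $\tilde P^{(n)}$, satisfying (H), with warm-up times $\tau_n$. Each of the following properties holds for $(P^{(n)})$ if and only if it holds for $(\tilde P^{(n)})$:*

1. *cut-off at $(t_n)$, provided $\tau_n/t_n\to0$ in probability;*
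2. *window cut-off at $(t_n,w_n)$, provided $(\tau_n/w_n)$ is tight;*
3. *cut-off with a given continuous profile, provided $\tau_n/w_n\to0$ in probability.*

The proof of (6) adapts the maximal function method of Basu, Hermon and Peres [BHP] and of [HP].

Section 2 is devoted to examples, and Section 3 to the proofs.

## 2. Random warm-up time examples

### 2.1 The generalized Laguerre semigroups

Let $P$ be a non-local, non-self-adjoint Laguerre semigroup as in [MP, Section 3.3], with drift parameter $\mathsf m\ge0$ and a jump measure of first moment $\overline\Pi$. It is shown there that for $\beta>\mathsf m+\overline\Pi$, $P$ is interweaved with the reversible diffusion generated by $x\partial^2+(\beta+1-x)\partial$. The warm-up time is infinitely divisible, with
$$F(u)=\frac{\Gamma(1+\beta)\Gamma(1+u)}{\Gamma(1+\beta+u)}.$$
The reference has $\alpha=\lambda=1$, so $t_*=\ln(1+\beta)$ and Theorem 3 gives the following.

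**Corollary 5.** *The semigroup $P$, and each of its tensor powers, satisfies for all $t\geq 0$*
$$\|P_{t+\ln(1+\beta)}\|_{2\to1+e^t}\le1,\qquad \mathrm{Ent}(mP_t|\nu)\le2(1+\beta)e^{-t}\,\mathrm{Ent}(m|\nu).$$

### 2.2 The non-local Jacobi semigroups

Let $P$ be a non-local Jacobi semigroup with parameters $\lambda_1,\mu,\hbar$, in the notation of [CPSV, Section 2], and suppose that $\lambda_1>2(\mathbf 1_{\{\mu<1+\hbar\}}+\mu)$. By that paper, $P$ is interweaved with the symmetric Jacobi diffusion, for which $\lambda=\lambda_1$ and $\alpha=2\lambda_1$. The warm-up time is infinitely divisible. Its Laplace transform satisfies $F(\lambda_1)=d/(\lambda_1-d)$, where $d$ is the explicit constant $d_{\mathsf r_1,\epsilon}$ of [CPSV, Section 2.3].

**Corollary 6.** *The semigroup $P$, and each of its tensor powers, satisfies (4) with $\alpha=2\lambda_1$ and $t_*=\lambda_1^{-1}\ln(\lambda_1/d-1)$, as well as*
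$$\mathrm{Ent}(mP_t|\nu)\le2\,(\lambda_1/d-1)^2\,e^{-2\lambda_1t}\,\mathrm{Ent}(m|\nu).$$

The rate $2\lambda_1$ is optimal by Pinsker's inequality, since the generator has a bounded eigenfunction with eigenvalue $-\lambda_1$.

### 2.3 A non-reversible reference

**Proposition 7.** *There is an interweaving relation satisfying (H1) and (H2) such that:*

- *$\tilde P$ is hypercontractive with $\alpha=2$ and satisfies (2) with $\varepsilon(t,E)=e^{-2t}E$;*
- *no $P_t$ is bounded from $L^2$ to any $L^q$ with $q>2$, and the conclusion of Theorem 2(ii) fails.*

**Proof.** On $\mathbb T=\mathbb R/2\pi\mathbb Z$, with $\nu$ uniform, let
$$P_tf(x):=e^{-t}f(x+t)+(1-e^{-t})\nu[f].$$
On $\prod_{k\ge1}\mathbb T$, with $\tilde\nu$ uniform, let $\tilde P$ have independent coordinates $z_k$ with generators $\partial^2+k\partial$. Then $\tilde P_t$ is the heat semigroup composed with a translation. The first point follows by tensorization from the logarithmic Sobolev inequality $\nu[f^2\ln (f^2/\nu[f^2])]\le2\nu[f'^2]$ on the circle [W].

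Let $c_k:=(2-ik)^{-4}$. Since $\sum_{k\geq1}2|c_k|\le\sum_{k\geq1}(8k^2)^{-1}<1$, the following kernels are Markovian:
$$\Lambda(x,dz):=\Big(1+2\operatorname{Re}\sum_{k\geq1}c_ke^{i(kx-z_k)}\Big)\tilde\nu(dz),\qquad
\tilde\Lambda(z,dx):=\Big(1+2\operatorname{Re}\sum_{k\geq1}c_ke^{i(z_k-kx)}\Big)\nu(dx).$$
They satisfy $\Lambda e^{iz_k}=c_ke^{ikx}$ and $\tilde\Lambda e^{ikx}=c_ke^{iz_k}$. Moreover $\Lambda$ annihilates the non-constant characters other than the $e^{\pm iz_k}$. Both $e^{ikx}$ and $e^{iz_k}$ are eigenfunctions of the respective generators with eigenvalue $-1+ik$. Testing on characters gives (1) with $\tau$ a gamma variable of shape $8$, for which $F(1-ik)=c_k^2$. Conditions (H1) and (H2) are clear.

For $f\ge0$ we have $P_tf\ge e^{-t}f(\cdot+t)$, which excludes any $L^2\to L^q$ bound. If $m$ is uniform on an arc of measure $\theta$, then $\mathrm{Ent}(m|\nu)=\ln(1/\theta)$ and $\mathrm{Ent}(mP_t|\nu)\ge e^{-t}\ln(1/\theta)-\ln2$. Letting $\theta\to0$, the conclusion of Theorem 2(ii) would give $e^{-t-t_0}\le e^{-2t}$ for all $t$, which is false. ∎

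## 3. Proofs of the main results

Assumption (H) is in force. Unmarked norms are $L^2$ norms or the associated operator norms.

### 3.1 Proof of Proposition 1 and first consequences

For $t>a$, put $\Delta_t:=P_t-\Lambda G_t(A)\tilde\Lambda$.

Suppose (H2). By (1), the identities
$$\Lambda g(A)\tilde\Lambda\Lambda=\Lambda(Fg)(A),\qquad \tilde\Lambda\Lambda g(A)\tilde\Lambda=(Fg)(A)\tilde\Lambda$$
hold for $g(u)=e^{-su}$, $s>0$. By the Stone–Weierstrass theorem they hold for all $g\in C_0(\mathbb R_+)$. Taking $g=G_t$ gives $\Delta_t\Lambda=0$ and $\tilde\Lambda\Delta_t=0$, so $\Delta_t=0$.

Suppose (H1). We use Nyman's theorem ([N]; see also [D, Section 4.7]): *if $k\in L^1(\mathbb R_+)$ has $0$ in its support and its Laplace transform has no zero in $\{\operatorname{Re}z\ge0\}$, then the right translates of $k$ span a dense subspace of $L^1(\mathbb R_+)$.*

Fix $f,h\in L^2(\nu)$. The function $\chi(s):=\langle\Delta_{t+s}f,h\rangle=\langle P_s\Delta_tf,h\rangle$ is bounded and continuous on $\mathbb R_+$. For $r>0$ we have $\mathbb E[G_{r+\tau}(u)]=e^{-ru}$, and hence
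$$\mathbb E[\Delta_{r+\tau}]=P_{r+\tau}-\Lambda\tilde P_r\tilde\Lambda=0.$$
Thus $\mathbb E[\chi(s+\tau-a)]=0$ for all $s\ge0$.

Let $k$ be the density of $\tau-a+\mathbf e$, where $\mathbf e$ is an independent standard exponential variable. Then $\chi$ annihilates all right translates of $k$. The support of $k$ contains $0$, and its Laplace transform is $e^{az}F(z)/(1+z)$. So $\chi\equiv0$, and $\Delta_t=0$. ∎

Since $b\geq a$ and $F(u)\ge e^{-bu}/2$, the map $t\mapsto P_t$ is smooth in operator norm on $(b,\infty)$, with
$$\|\partial_t^kP_t\|\le2\sup_{u\ge0}u^ke^{-(t-b)u}=2\Big(\frac k{e(t-b)}\Big)^k,\qquad k\geq 1.\tag{7}$$
Moreover $P_{2b}=P_\tau K$, where $K:=\Lambda(G_{2b}/F)(A)\tilde\Lambda$ has norm at most $4$. Taking adjoints,
$$\forall\, h\in L^2(\nu),\qquad\|P_{2b}^*h\|\le4\|P_\tau^*h\|.\tag{8}$$

Call a bounded measurable $f$ **regular** if $t\mapsto P_tf(x)$ is continuous for every $x$. A bounded continuous $f$ is the pointwise limit of the regular functions $s^{-1}\int_0^sP_rf\,dr$ as $s\to0$. Hence, for any finite measure, the regular functions with values in a given compact interval are $L^1$-dense among the measurable ones.

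If $f$ is regular, then for $\nu$-almost every $x$ the map $t\mapsto P_tf(x)$ is smooth on $(b,\infty)$, and its derivatives are versions of the $L^2$ derivatives. Indeed, Taylor's formula with integral remainder holds in $L^2$, hence almost everywhere for all rational $t$ at once, and both sides are continuous in $t$.

### 3.2 Proof and extension of Theorem 2

#### 3.2.1 A quadratic-linear divergence

Let $H(x):=\sup_{|y|\le1}(xy-y^2/2)$. This is Huber's function, equal to $x^2/2$ for $|x|\le1$ and to $|x|-1/2$ otherwise. For a finite non-negative measure $\mu=\rho\nu+\mu_\perp$, with $\mu_\perp$ singular, put
$$\mathcal H(\mu):=\nu[H(\rho-1)]+\mu_\perp(V)=\sup_{|f|\le1}\Big\{\mu[f]-\nu[f]-\tfrac12\|f\|^2\Big\}.\tag{9}$$
The supremum may be restricted to regular $f$. By (9), $\mathcal H$ does not increase under Markov kernels preserving $\nu$. Adding or removing a measure of mass $\delta$ changes it by at most $\delta$.

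In this subsection we rescale time so that $b=1$, and we set
$$R:=\int_0^\infty e^{-s}P_s\,ds.$$
We first replace $\tau$ by an exponential time, and then remove the exponential time.

**Lemma 8.** *For every $m\in\mathcal P(V)$, we have $\mathcal H(mP_3R)\le678\,\mathcal H(mP_\tau)$.*

**Proof.** Let $\delta:=\mathcal H(mP_\tau)$, $\mu:=mR$ and $\sigma:=\mu P_1$. The kernels commute, so $\mathcal H(\mu P_\tau)\le\delta$ and $\mathcal H(\sigma P_\tau)\le\delta$.

We have $\mu P_s\le e^s\mu$ for all $s\geq 0$. Hence $\sigma=\mu P_{1-r}P_r\le e\,\mu P_r$ for $r\in[0,1]$. Integrating over $\{\tau\le1\}$ gives
$$\sigma\le2e\,\mu P_\tau\le6\,\mu P_\tau.$$
As $(x-1)_+\le H(x)$, the measure $(\mu P_\tau-2\nu)_+$ has mass at most $\delta$. Therefore
$$\sigma=g\nu+\sigma',\qquad0\le g\le12,\qquad\sigma'\ge0,\qquad\sigma'(V)\le6\delta.$$

It follows that $\mathcal H((g\nu)P_\tau)\le7\delta$. The density $P_\tau^*g$ of this measure takes values in $[0,12]$, and $x^2/2\le6H(x)$ for $|x|\le11$. Thus $\frac12\|P_\tau^*(g-1)\|^2\le42\delta$. By (8),
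$$\mathcal H(mP_3R)=\mathcal H(\sigma P_2)\le\tfrac12\|P_2^*(g-1)\|^2+6\delta\le(16\cdot42+6)\delta=678\,\delta.\qquad∎$$

**Lemma 9.** *For every $m\in\mathcal P(V)$, we have $\mathcal H(mP_3)\le48\,\mathcal H(mR)$.*

**Proof.** Fix a regular $f$ with $|f|\le1$. We will construct a measurable $g$ such that
$$P_3f\le Rg\ \text{ everywhere},\qquad|g|\le6,\qquad\|g\|\le5\|f\|,\qquad\nu[g]\le\nu[f]+\|f\|^2.\tag{10}$$
The solution of the equation $P_3f=Rg$ need not be bounded. We use instead a sup-convolution (a classical regularization, see [LL]), performed in the time variable.

Put $u_r:=P_{3+r}f$ and
$$v(x):=\max_{|r|\le1}\big(u_r(x)-3r^2\big).$$
Let $r(x)$ be the smallest maximizer. It is measurable, by continuity in $r$. Define
$$w(x):=6r(x),\qquad g:=v-w.$$
Comparison with $r=0$ gives $3r(x)^2\le2$, so $|r(x)|\le5/6$. Since $|v|\le1$, we get $|g|\le6$.

*The pointwise bound.* Fix $x$ and $0<s\le1/6$. For every $y$ we have $v(y)\ge u_{r(x)-s}(y)-3(r(x)-s)^2$. Integrating against $P_s(x,dy)$,
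$$P_sv(x)\ge u_{r(x)}(x)-3(r(x)-s)^2=v(x)+sw(x)-3s^2.$$
Since $v\ge u_0$, we obtain everywhere
$$\int_0^se^{-r}u_r\,dr\le\int_0^se^{-r}P_rv\,dr=R(v-e^{-s}P_sv)\le(1-e^{-s})Rv-se^{-s}Rw+3s^2.$$
Dividing by $s$ and letting $s\to0$ yields $u_0\le Rg$.

*The integral bounds.* For $k=1,2$, let $M_k:=\sup_{|r|\le1}|\partial_r^ku_r|$, which is defined $\nu$-almost everywhere. We have $M_k\le|\partial^k_ru_r|_{r=0}+\int_{-1}^1|\partial_r^{k+1}u_r|\,dr$. So (7) gives
$$\|M_1\|\le\Big(\frac1e+\frac{16}{3e^2}\Big)\|f\|\le2\|f\|,\qquad
\|M_2\|\le\Big(\frac2{e^2}+\frac{24}{e^3}\Big)\|f\|\le2\|f\|.$$
The maximizer is interior, so $w(x)=u'_{r(x)}(x)$ for almost every $x$, where the prime denotes $\partial_r$. Hence, almost everywhere,
$$|w|\le M_1,\qquad|w-u_0'|\le M_2\,\frac{|w|}6\le \frac{M_1M_2}6,\qquad0\le v-u_0\le\min\Big(M_1,\frac{M_1^2}{12}\Big).$$
In particular $|g|\le|u_0|+2M_1$, so $\|g\|\le5\|f\|$. By invariance, $\nu[u_0]=\nu[f]$ and $\nu[u_0']=0$. Therefore
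$$\nu[g]-\nu[f]=\nu[v-u_0]-\nu[w-u_0']\le\Big(\frac4{12}+\frac46\Big)\|f\|^2=\|f\|^2.$$
This proves (10).

*Conclusion.* Apply (9) to $mR$ and $g/6$. With (10), this gives
$$(mP_3-\nu)[f]\le(mR-\nu)[g]+\|f\|^2\le6\mathcal H(mR)+\frac{\|g\|^2}{12}+\|f\|^2\le6\mathcal H(mR)+4\|f\|^2.$$
Replacing $f$ by $f/8$, we get $(mP_3-\nu)[f]-\frac12\|f\|^2\le48\,\mathcal H(mR)$. It remains to take the supremum over $f$. ∎

Apply Lemma 9 to $mP_3$, and then Lemma 8. Since $48\cdot678<2^{15}$, we obtain in the original time scale
$$\forall\, m\in\mathcal P(V),\qquad\mathcal H(mP_{6b})\le2^{15}\,\mathcal H(mP_\tau).\tag{11}$$

#### 3.2.2 Extension to $\varphi$-entropies and proof of Theorem 2(i)

Let $\varphi:\mathbb R_+\to\mathbb R_+$ be continuous and convex, with $\varphi(1)=0$. For $m=\rho\nu+m_\perp$, set
$$\mathrm{Ent}_\varphi(m|\nu):=\nu[\varphi(\rho)]+m_\perp(V)\lim_{x\to\infty}\varphi(x)/x,$$
with the convention $0\cdot\infty=0$.

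**Theorem 10.** *Assume (H). Suppose that $\varphi$ is $C^2$ on $(0,\infty)$, that $\varphi''(1)>0$, and that $\varphi''$ is non-increasing on $[1,\infty)$. There is a constant $C_\varphi$, depending only on $\varphi$, such that*
$$\forall\, m\in\mathcal P(V),\qquad\mathrm{Ent}_\varphi(mP_{6b}|\nu)\le C_\varphi\,\mathrm{Ent}_\varphi(mP_\tau|\nu).$$
*For $\varphi(x)=x\ln x-x+1$, one can take $C_\varphi=2^{17}$.*

This also covers the Hellinger divergence and the power entropies of order $p\in(1,2]$.

**Proof.** For $s\ge1$, let $H_s(x):=s^2H(x/s)$, and let $\mathcal H_s$ be the entropy associated with $x\mapsto H_s(x-1)$. The measure $m_s:=\nu+(m-\nu)/s$ is a probability, and $\mathcal H_s(m)=s^2\mathcal H(m_s)$. The map $m\mapsto m_s$ commutes with kernels preserving $\nu$. Hence (11) holds for every $\mathcal H_s$. By monotone convergence it also holds for $s=\infty$, where $H_\infty(x)=x^2/2$.

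Let $\psi$ be the even function with $\psi(0)=\psi'(0)=0$ and $\psi''(x)=\varphi''(1\vee|x|)$. Let $\kappa$ be the finite measure on $(1,\infty]$ with $\kappa((s,\infty])=\varphi''(s)$ for $s\geq 1$. Since $H_s''(x)=\mathbf 1_{\{|x|<s\}}$ almost everywhere, we have $\psi=\int H_s\,\kappa(ds)$. So (11) holds for the entropy associated with $x\mapsto\psi(x-1)$.

It remains to check that $\varphi(1+x)$ and $\psi(x)$ are comparable on $[-1,\infty)$. On $[-1,1]$, both are comparable to $x^2$. For $x\ge0$, comparing second derivatives gives $\varphi(1+x)\le\psi(x)$. For $x\ge1$,
$$\psi(x)=\varphi(x)+\varphi''(1)(x-\tfrac12),\qquad\varphi(1+x)\ge\max\big(\varphi(x),x\varphi(2)\big),$$
which gives the reverse comparison.

For the usual entropy, we have more precisely
$$\forall\, x\ge-1,\qquad\psi(x)/2\le\varphi(1+x)\le2\psi(x).\tag{12}$$
This follows from the second derivatives when $x\ge0$, and from $x^2/2\le\varphi(1+x)\le x^2$ on $[-1,0]$. Hence $C_\varphi=4\cdot2^{15}$ is admissible. ∎

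#### 3.2.3 Proof of Theorem 2(ii)

The next lemma allows the constant in (3) to be absorbed into the delay.

**Lemma 11.** *Suppose that $\tilde P$ is reversible and satisfies (2). Let $c(t)$ be the least constant such that $\mathrm{Ent}(\tilde m\tilde P_t|\tilde\nu)\le c(t)\,\mathrm{Ent}(\tilde m|\tilde\nu)$ for all $\tilde m$ of finite entropy. Then $c(t)\to0$ as $t\to\infty$.*

**Proof.** Write $Q:=\tilde P$, $\pi:=\tilde\nu$ and $\varepsilon_t:=\varepsilon(t,1)$, and identify measures with their densities.

*Step 1: small sets.* If $k$ is a probability density of finite entropy, $0<\theta<1$ and $\pi(B)\le\theta$, then
$$\pi[\mathbf 1_BQ_tk]\le\frac{2(1+\mathrm{Ent}(k|\pi))(\varepsilon_t+\sqrt\theta)}{\ln(1/\theta)}.\tag{13}$$
To see this, put $n:=1+\mathrm{Ent}(k|\pi)$. By convexity, $k':=1+(k-1)/n$ has entropy at most $1$. The variational formula for entropy, tested on $\frac12\ln(1/\theta)\mathbf 1_B$, gives
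$$\tfrac12\ln(1/\theta)\,\pi[\mathbf 1_BQ_tk']\le\varepsilon_t+\ln(1+\sqrt\theta).$$
Since $k\le nk'$, (13) follows.

*Step 2: a spectral gap.* Take $k=\mathbf 1_B/\pi(B)$ with $0<\pi(B)\le1/2$. For $t$ large, uniformly in $B$, we have $\pi[\mathbf 1_BQ_tk]\le3/4$. This follows from (13) when $\pi(B)\le1/64$, and from (2) and Pinsker's inequality otherwise. A reversible kernel with positive conductance has a spectral gap (Cheeger's inequality, [LS]). So for some $\lambda>0$,
$$\|Q_t(h-\pi[h])\|\le e^{-\lambda t}\|h\|\qquad\text{for all }t\geq 0,\ h\in L^2(\pi).$$

*Step 3: large values of the density.* Fix $J\ge1$. Choose $S\ge e$ and $t$ such that $2(J+1)(\varepsilon_t+S^{-1/2})\le1/J$. Let $\rho$ be a probability density with entropy $N<\infty$, and put
$$z(s):=\pi[(\rho-s)_+],\qquad z_t(s):=\pi[(Q_t\rho-s)_+].$$
The function $\varphi(x)=x\ln x-x+1$ has derivatives $\ln x$ and $1/x$. Hence
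$$z(s)\le \frac N{\ln s}\quad(s>1),\qquad\int_1^\infty z(s)\frac{ds}s\le N.\tag{14}$$

For $s\ge S$, let $k:=(\rho-s)_+\wedge s^J$ and $\delta:=\pi[k]\le z(s)\le1$. If $\delta>0$, apply (13) to $k/\delta$, with $B:=\{Q_tk>s\}$ and $\theta:=\delta/s\le1/S$. We have $\mathrm{Ent}(k/\delta\,|\pi)\le\ln(s^J/\delta)\le J\ln(1/\theta)$, so $\pi[\mathbf 1_BQ_tk]\le\delta/J$. This bound is trivial if $\delta=0$. As $\rho\le s+k+(\rho-s^J)_+$, we deduce
$$\forall\, s\geq S,\qquad z_t(2s)\le z(s)/J+z(s^J).$$
Together with (14), this gives
$$z_t(2S)\le\frac{2N}{J\ln S},\qquad\int_{2S}^\infty z_t(s)\frac{ds}s\le\frac{2N}J.$$
Let $j:=(Q_t\rho-2S)_+$, and let $\psi$ be as in (12). Splitting the integral at $r=2S$,
$$\pi[\psi(j)]=\int_0^\infty\frac{z_t(2S+r)}{1\vee r}\,dr\le(1+\ln(2S))\,z_t(2S)+2\int_{2S}^\infty z_t(s)\frac{ds}s\le\frac{10N}J.$$

*Step 4: conclusion.* Let $l:=(Q_t\rho)\wedge(2S)-1$. Since $\varphi''\ge1/(2S)$ on $(0,2S]$ and $\mathrm{Ent}(Q_t\rho|\pi)\le N$, we have $\|l\|^2\le4SN$. For $t'\geq 0$,
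$$Q_{t+t'}\rho-1=Q_{t'}(l-\pi[l])+Q_{t'}j-\pi[j].$$
The function $\psi$ is even and convex, with $\psi(3x)\le9\psi(x)$ and $\psi(x)\le x^2/2$. So (12) and Jensen's inequality yield
$$\mathrm{Ent}(Q_{t+t'}\rho|\pi)\le6\big(2Se^{-2\lambda t'}+20/J\big)N.$$
Hence $\limsup_{s\to\infty}c(s)\le120/J$, and $J$ is arbitrary. ∎

Now choose $s$ with $c(s)\le2^{-17}$, and put $t_0:=6b+s$. We use (3), the identity $P_{t+s+\tau}=\Lambda\tilde P_{t+s}\tilde\Lambda$, and the fact that Markov kernels do not increase relative entropy:
$$\begin{aligned}
\mathrm{Ent}(mP_{t+t_0}|\nu)&\le2^{17}\,\mathrm{Ent}(m\Lambda\tilde P_{t+s}\tilde\Lambda\,|\,\tilde\nu\tilde\Lambda)\le\mathrm{Ent}(m\Lambda\tilde P_t|\tilde\nu)\\
&\le\varepsilon\big(t,\mathrm{Ent}(m\Lambda|\nu\Lambda)\big)\le\varepsilon\big(t,\mathrm{Ent}(m|\nu)\big).
\end{aligned}$$
When $\varepsilon(t,E)=e^{-\alpha t}E$, we can take $s=12/\alpha$, because $e^{12}>2^{17}$. ∎

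### 3.3 Proof of Theorem 3

We have $a\le t_*\le\mathbb E[\tau]$, the second bound by Jensen's inequality. For $u\ge\lambda$, the same inequality gives
$$F(u)\ge F(\lambda)^{u/\lambda}=e^{-ut_*}.$$
So $0\le G_{t_*}\le1$ on the spectrum of $A$, and $G_{t_*}(A)$ is a contraction of $L^2(\tilde\nu)$. For $t>0$, Proposition 1 gives
$$P_{t+t_*}=\Lambda\,\tilde P_t\,G_{t_*}(A)\,\tilde\Lambda.$$
The last two factors are contractions in $L^2$, and the first is a contraction in $L^q$. This proves the norm comparison and (4).

By Minkowski's inequality, (4) passes to tensor powers. Finally, Salez [S, Theorem 1] shows that a Markov kernel $T$ preserving $\nu$, with $\|T\|_{p\to q}\le1$ and $1\le p\le q$, satisfies $\mathrm{Ent}(mT|\nu)\le(p/q)\,\mathrm{Ent}(m|\nu)$. With (4), this gives (5) for $t\ge t_*$. For $t<t_*$, (5) is trivial. ∎

### 3.4 Proof of Theorem 4

Let $f$ be regular with values in $[0,1]$, and put $v:=\max_{0\le r\le b}P_{s-r}f$. Then $0\le v\le1$, and $P_rv\ge P_sf$ for $r\le b$. Hence
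$$mP_s[f]-\mathbb P(\tau>b)\le mP_\tau[v]\le\nu[v]+\|mP_\tau-\nu\|_{\rm tv}.$$
By (7),
$$\nu[v]\le\nu[f]+\int_{s-b}^s\|\partial_tP_tf\|\,dt\le\nu[f]+\frac b{s-2b}.$$
Taking the supremum over $f$ proves (6).

We turn to sequences. Define $\tilde d_n$ from $\tilde P^{(n)}$ as $d_n$ is defined from $P^{(n)}$. With $\inf\emptyset=\infty$, set
$$e_n(s):=\inf\Big\{\mathbb P(\tau_n>b)+\frac b{s-2b}\ :\ 0<b<\frac s2,\ \ \mathbb P(\tau_n\le b)\ge\frac12\Big\}.$$
From (6) and $P_{t+\tau}=\Lambda\tilde P_t\tilde\Lambda$, we get $d_n(t+s)\le\tilde d_n(t)+e_n(s)$. By comment (b), inequality (6) also holds for $\tilde P^{(n)}$. Symmetry gives $\tilde P_{t+\tau}=\tilde\Lambda P_t\Lambda$, so $\tilde d_n(t+s)\le d_n(t)+e_n(s)$. Therefore, for $0<s\le t$,
$$\tilde d_n(t+s)-e_n(s)\le d_n(t)\le\tilde d_n(t-s)+e_n(s),\tag{15}$$
and the same holds with $d_n$ and $\tilde d_n$ exchanged.

If $\tau_n/s_n\to0$ in probability, then $e_n(s_n)\to0$: take $b=\gamma s_n$, and let $n\to\infty$ and then $\gamma\to0$. If $(\tau_n/w_n)$ is tight, the choice $b=\sqrt c\,w_n$ shows that $\limsup_ne_n(cw_n)\to0$ as $c\to\infty$. The three assertions now follow from (15) with these choices:

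1. $t=rt_n$ and $s=\gamma t_n$, where $0<\gamma<\min(r,|1-r|)$;
2. $t=t_n\pm cw_n$ and $s=cw_n/2$, letting $n\to\infty$ and then $c\to\infty$;
3. $t=t_n+cw_n$ and $s=\gamma w_n$, letting $n\to\infty$ and then $\gamma\to0$. ∎
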